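\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathbf h}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\rank}{rank}
\newenvironment{claim}[1]{\medskip\noindent\textbf{#1.}\itshape}{\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\title[An entropy bound for the number of vertices]{An entropy bound for the number of vertices of a polytope, and the number of subgraphs with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the number of vertices of a polytope in the unit cube, using only the entropy of one of its points and the dimensions of its faces. As the main application, we prove that in every graph on $n$ vertices the number of spanning subgraphs with any prescribed degrees is given by an explicit maximum entropy formula, up to a factor of $24^n$. In particular, we determine up to that factor the number of $r$-factors of a $k$-regular graph whenever the constant vector lies in the $r$-factor polytope, and we show that this number is exponentially large for $k\ge 5$. We also extend Schrijver's bound for perfect matchings to the common bases of two matroids.
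\end{abstract}

\maketitle

\section{Introduction and main results}

Let $P\subset[0,1]^N$ be a polytope. It is a \emph{$0/1$-polytope} if all its vertices are vertices of the cube. All faces below are non-empty, and $P$ is a face of itself. A coordinate $i$ is \emph{free} on a face $F$ if $0<x_i<1$ in the relative interior of $F$. We write $I(F)$ for the set of free coordinates and call
$$\df(F)=|I(F)|-\dim F$$
the \emph{defect} of $F$. It is the number of equations, other than those of the form $x_i=0$ or $x_i=1$, needed to define the affine hull of $F$.

For $x\in P$, let $H(x)$ be the largest entropy of a probability measure on the vertices of $P$ with barycenter $x$. Thus $P$ has at least $e^{H(x)}$ vertices. With $h(t)=-t\ln t-(1-t)\ln(1-t)$, we put
$$\hh(x)=\sum_{i=1}^N h(x_i)\qquad\text{and}\qquad \sigma_S(x)=\sum_{i\in S}x_i(1-x_i)\quad\text{for } S\subset\{1,\dots,N\}.$$
For a $0/1$-polytope we have $H(x)\le\hh(x)$. Our main result is a converse.

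\begin{claim}{(1.1) Theorem}
Let $P\subset[0,1]^N$ be a $0/1$-polytope. Let $S_1,\dots,S_m$ be sets of coordinates and let $D_1,\dots,D_m>0$ be numbers such that every face $F$ satisfies
\begin{equation}
\df(F)\ \le\ \sum_{j=1}^m\min\bigl\{D_j,\ |S_j\cap I(F)|\bigr\}.\tag{1.1.1}
\end{equation}
Then for every $x\in P$ we have
$$H(x)\ \ge\ \hh(x)-\sum_{j=1}^m\frac{D_j}{2}\ln\Bigl(6+\frac{21\,\sigma_{S_j}(x)}{D_j}\Bigr).$$
If $m=1$ and $S_1=\{1,\dots,N\}$, so that \textup{(1.1.1)} says $\df(F)\le D_1$, then the same holds for every polytope $P\subset[0,1]^N$.
\end{claim}

Products of hypersimplices show that the bound cannot be improved by more than a constant multiple of $\sum_j D_j$. In particular, the coefficient $1/2$ is optimal.

\begin{claim}{(1.2) Corollary}
\begin{enumerate}
\item Suppose that $P=\{x\in[0,1]^N: Ax=b\}$ is a $0/1$-polytope, as happens when $A$ is totally unimodular and $b$ is integer. Let $S_j$ be the support of the $j$-th row of $A$. Then for every $x\in P$ the system $Ax=b$ has at least $e^{\hh(x)}\prod_j\bigl(6+21\sigma_{S_j}(x)\bigr)^{-1/2}$ solutions in $\{0,1\}^N$.
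\item For all $0<\eta,\theta\le 1/2$ there is $\gamma>0$ with the following property. Suppose that a polytope $P\subset[0,1]^N$ contains a point with at least $M$ coordinates in $[\eta,1-\eta]$, and that all its faces have defect at most $(1-\theta)M$. Then $P$ has at least $e^{\gamma M}$ vertices.
\end{enumerate}
\end{claim}

Barvinok \cite{Ba13} proved that an $n$-dimensional polytope has exponentially many vertices if it contains the intersection of $O(n)$ slabs of width at least $2$ around the origin and lies in a ball of radius $O(\sqrt n)$ around the origin. He deduced that a centrally symmetric $n$-polytope with $O(n)$ facets has $2^{\Omega(n)}$ vertices. This corollary also follows from Part (2), since such a polytope is a central section of a cube of dimension $N=O(n)$ and has defects at most $N-n$. Barvinok's theorem needs a point deep inside the polytope, and it does not identify the exponent. Theorem 1.1 applies at every point and, as we now show, gives the right answer in his combinatorial application.

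Let $G=(V,E)$ be a graph on $n$ vertices without loops or multiple edges. For $U\subset V$, let $\delta(U)$ be the set of edges with exactly one end in $U$. Given $f:V\to\mathbb Z$, an \emph{$f$-factor} is a spanning subgraph in which each vertex $v$ has degree $f(v)$. Let $P_f(G)\subset[0,1]^E$ be the convex hull of the indicator vectors of the $f$-factors.

\begin{claim}{(1.3) Theorem}
Suppose that $G$ has an $f$-factor. For $x\in P_f(G)$ let
$$Z(x)=e^{\hh(x)}\prod_{v\in V}\Bigl(1+\sum_{e\in\delta(v)}x_e(1-x_e)\Bigr)^{-1/2}.$$
Then $G$ has at least $24^{-n}Z(x)$ distinct $f$-factors. If $z$ is the point of $P_f(G)$ at which $\hh$ is largest, then $G$ has at most $3^nZ(z)$ distinct $f$-factors.
\end{claim}

Nothing is assumed about the density or the connectivity of $G$, or about $f$. The error is exponential in the number of vertices, while the count itself can be as large as $e^{\Omega(n^2)}$.

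Maximum entropy estimates of this kind are known for bipartite graphs \cite{Ba10,Gu15,BLP23} and, with much greater precision, for complete graphs and suitable degree sequences \cite{BH13}. For general graphs the closest result is the recent theorem of OpenAI \cite{Op26a}, which settles the case $f\equiv1$ and with it a conjecture of Anari, Oveis Gharan and Vinzant. Tutte's reduction of $f$-factors to perfect matchings creates a graph with about $|E|$ vertices. Through that reduction, \cite{Op26a} gives only an error of $e^{O(|E|)}$, which is no better than the trivial bound $2^{|E|}$. The randomized algorithm of \cite{Op26b} does apply through the reduction, but it does not give a formula.

When $f\equiv r$, an $f$-factor is called an \emph{$r$-factor}. Passing to complements, we may assume that $r$ is at most half of the degree.

\begin{claim}{(1.4) Corollary}
Let $1\le r\le k/2$. Let $G$ be a $k$-regular graph on $n$ vertices that has no bridge and satisfies $|\delta(U)|\ge k/r$ whenever $r|U|$ is odd. Then the number of $r$-factors of $G$ lies between $(\Lambda/24)^n$ and $(3\Lambda)^n$, where
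$$\Lambda=\left(\frac{k^k}{r^r(k-r)^{k-r}}\right)^{1/2}\left(1+\frac{r(k-r)}{k}\right)^{-1/2}.$$
If $k\ge5$, then this number is at least $\binom kr^{\gamma n}$, where $\gamma>0$ is an absolute constant.
\end{claim}

The hypothesis says exactly that the constant vector $r/k$ lies in the $r$-factor polytope. For even $r$ it asks only that $G$ be bridgeless. In \cite{Ba13} the bound is $2^{\gamma(k,r)n}$, under the stronger assumptions that $k\ge 2r+1$ and that all cuts with at least two vertices on each side have more than $k/r$ edges. For $2$-factors in graphs of large even degree, see also \cite{Le26}.

For constraints of packing type the method gives an inequality that loses no constant.

\begin{claim}{(1.5) Theorem}
Let $P\subset[0,1]^N$ be a $0/1$-polytope and let $c_1,\dots,c_N\ge0$. Suppose that $\df(F)\le\sum_{i\in I(F)}c_ix_i$ for every face $F$ and every $x$ in its relative interior. Then
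$$H(x)\ \ge\ \hh(x)+\sum_{i=1}^Nc_i(1-x_i)\ln(1-x_i)\qquad\text{for all }x\in P.$$
\end{claim}

\begin{claim}{(1.6) Corollary}
\begin{enumerate}
\item If $x$ lies in the base polytopes of two matroids on $\{1,\dots,N\}$, then they have at least $\prod_i(1-x_i)^{1-x_i}x_i^{-x_i}$ common bases. In particular, if both matroids have rank $r$ and the ground set is a disjoint union of $k$ bases in each of them, then they have at least $\bigl((k-1)^{k-1}/k^{k-2}\bigr)^r$ common bases.
\item Consider a hypergraph on $n$ vertices in which every edge has $s$ vertices and every vertex lies in $k$ edges. If its polytope of fractional perfect matchings is a $0/1$-polytope, then it has at least $\bigl(k(1-1/k)^{(k-1)(s-1)}\bigr)^{n/s}$ perfect matchings.
\end{enumerate}
\end{claim}

For bipartite graphs these are the inequalities of Schrijver \cite{Sc98} and Gurvits \cite{Gu11}, whose exponents are optimal. Part (1) was proved for matroids coming from real stable polynomials in \cite{AO17}, and for all matroids up to a factor of $2^{O(r)}$ in \cite{AOV21}.

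The results have limits. The constants $24$ and $3$ are not optimal. We do not recover the theorem of \cite{E+11} that bridgeless cubic graphs have exponentially many perfect matchings. Our bounds concern vertices, and they do not settle Kalai's conjecture that a centrally symmetric $d$-polytope has at least $3^d$ faces.

We prove Theorem 1.1 and Corollary 1.2 in Section 2, Theorem 1.3 and Corollary 1.4 in Section 3, and Theorem 1.5 and Corollary 1.6 in Section 4.

The proofs examine a point where $H$ falls furthest below the claimed bound. On the face containing that point, the Hessian of $H$ is minus the inverse of a covariance matrix whose diagonal we know. Taking a trace, we find that the correction subtracted from $\hh$ has total curvature at most the defect of the face. It therefore suffices to construct a small correction whose curvature is never less than the defect.

The idea of turning a bound on the dimensions of faces into an entropy bound comes from \cite{Op26a}, and Theorem 1.5 should be regarded as an abstract form of that idea. The new ingredient is the correction of Section 2.2. It supplies one unit of curvature per equation at every scale and costs only the logarithm of a standard deviation. A hypothesis related to (1.1.1) appears in Bansal's work on iterated rounding \cite{Ban19}.

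\section{Proofs of Theorem 1.1 and of Corollary 1.2}

\begin{claim}{(2.1) Lemma}
Let $P\subset[0,1]^N$ be a polytope.
\begin{enumerate}
\item The function $H$ is lower semicontinuous on $P$.
\item Let $x$ lie in the relative interior of a face $F$, let $\lambda>0$, and let $g_i$, $i\in I(F)$, be smooth functions on $(0,1)$. Suppose that $x$ is a local minimum on $F$ of
$$y\longmapsto\lambda H(y)-\sum_{i\in I(F)}g_i(y_i).$$
Suppose also that $P$ is a $0/1$-polytope or that all $g_i$ are concave. Then
$$-\sum_{i\in I(F)}g_i''(x_i)\,x_i(1-x_i)\ \ge\ \lambda\dim F.$$
\end{enumerate}
\end{claim}

\begin{proof}
The function $H$ is concave and non-negative. Near $x$ the polytope coincides with its tangent cone. So if $x^{(\nu)}\to x$ in $P$, we can write $x^{(\nu)}=(1-t_\nu)x+t_\nu y^{(\nu)}$ with $y^{(\nu)}\in P$ and $t_\nu\to0$. Hence $H(x^{(\nu)})\ge(1-t_\nu)H(x)$, which gives Part (1).

Part (2) is clear if $\dim F=0$. Otherwise let $T$ be the linear space parallel to $F$. A measure with barycenter in $F$ is supported on the vertices of $F$. We use the standard duality for exponential families, see Chapter 3 of \cite{WJ08}. It says that $H$ is smooth on the relative interior of $F$, and that its Hessian at $x$ is $-C^{-1}$. Here $C:T\to T$ is the covariance operator of a random vertex $X$ drawn from the maximum entropy measure, and $C$ is positive definite.

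Let $\xi^1,\dots,\xi^{\dim F}$ be orthogonal eigenvectors of $C$, scaled so that $\langle C^{-1}\xi^l,\xi^l\rangle=1$. Then $C=\sum_l\xi^l\otimes\xi^l$, and therefore
$$\sum_l(\xi^l_i)^2=\operatorname{Var}X_i\ \le\ x_i(1-x_i),$$
with equality if $P$ is a $0/1$-polytope. The second derivative test in the direction $\xi^l$ gives $-\sum_ig_i''(x_i)(\xi^l_i)^2\ge\lambda$. Summing over $l$ completes the proof.
\end{proof}

\head{(2.2) The correction}
For $0\le a<1/2$ and $0\le t\le1$ we write $u=1-2a$ and define
$$\phi_a(t)=h(a+ut)-h(a),\qquad K(a)=\int_0^a\frac{1}{(1-2b)^2}\ln\frac{1-b}{b}\,db.$$
Thus $\phi_0=h$ and $\phi_a(0)=\phi_a(1)=0$. In probabilistic terms, $\phi_a(t)$ is the information about a bit of mean $t$ that survives when the bit is flipped with probability $a$. For $0<t<1$ we measure curvature by
\begin{equation}
\omega_a(t)=-t(1-t)\,\phi_a''(t)=\frac{u^2(1-w^2)}{1-u^2w^2},\qquad\text{where } w=1-2t.\tag{2.2.1}
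\end{equation}
Hence $\omega_0=1$, and $0<\omega_a<1$ for $a>0$. It follows that both $\phi_a$ and $h-\phi_a$ are concave and non-negative.

For a set $S$ of coordinates and a number $D>0$, we define
\begin{equation}
\psi_{S,D}(x)=\min_{0\le a<1/2}\Bigl(\sum_{i\in S}\phi_a(x_i)+DK(a)\Bigr)\qquad\text{for }x\in[0,1]^N.\tag{2.2.2}
\end{equation}
Since $K(a)\to\infty$ as $a\to1/2$, the minimum is attained in a compact interval that does not depend on $x$. So $\psi_{S,D}$ is continuous and non-negative.

\begin{claim}{(2.3) Lemma}
Let $x\in[0,1]^N$ and let $I=\{i:0<x_i<1\}$.
\begin{enumerate}
\item If the minimum in \textup{(2.2.2)} is attained at $a$, then
$$\sum_{i\in S\cap I}\omega_a(x_i)\ \ge\ \min\{D,\ |S\cap I|\}.$$
\item We have
$$\psi_{S,D}(x)\ \le\ \frac D2\ln\Bigl(6+\frac{21\,\sigma_S(x)}{D}\Bigr).$$
\end{enumerate}
\end{claim}

\begin{proof}
If $a=0$, the sum in Part (1) equals $|S\cap I|$. Suppose that $a>0$. We claim that
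\begin{equation}
-\frac{\partial}{\partial a}\phi_a(t)\ \le\ K'(a)\,\omega_a(t)\qquad\text{for }0<t<1.\tag{2.3.1}
\end{equation}
With $w=1-2t$ we have $a+ut=(1-uw)/2$, so
$$-\frac{\partial}{\partial a}\phi_a(t)=2\artanh u-2w\artanh(uw)\qquad\text{and}\qquad K'(a)=\frac{2\artanh u}{u^2}.$$
By (2.2.1), inequality (2.3.1) is an equality when $w=0$. For $w\ne0$ it is equivalent to $\rho(uw)\ge\rho(u)$, where
$$\rho(y)=(1-y^2)\frac{\artanh y}{y}=1-\sum_{j\ge1}\frac{2y^{2j}}{4j^2-1}.$$
This holds because $\rho$ decreases in $|y|$.

At the minimum, the derivative in $a$ of the expression in (2.2.2) vanishes. Coordinates outside $I$ contribute nothing to it. Hence (2.3.1) gives $DK'(a)\le K'(a)\sum_{i\in S\cap I}\omega_a(x_i)$, and Part (1) follows.

For Part (2), we compute
$$K(a)=\int_u^1\frac{\artanh y}{y^2}\,dy=\frac{\artanh u}{u}+\frac12\ln(1-u^2)-\ln(2u)\ \le\ \ln\frac{e}{2u}.$$
The inequality holds because the first two terms of the closed form add up to $1-\sum_{j\ge1}u^{2j}/(2j(2j+1))$. For $a>0$ we also have $-\phi_a''\le4u^2/(1-u^2)$, and so
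$$\phi_a(t)\le \frac{2u^2}{1-u^2}\,t(1-t).$$
Let $\sigma=\sigma_S(x)$. If $\sigma=0$, then $\psi_{S,D}(x)=0$. Otherwise we choose $a$ so that $u^{-2}=1+4\sigma/D$ and obtain
$$\psi_{S,D}(x)\ \le\ \frac D2+D\ln\frac e{2u}=\frac D2\ln\Bigl(\frac{e^3}{4}+\frac{e^3\sigma}{D}\Bigr).$$
It remains to note that $e^3<21$.
\end{proof}

\begin{claim}{(2.4) Lemma}
Suppose that $P$ is a $0/1$-polytope, or that $m=1$ and $S_1=\{1,\dots,N\}$. For $\epsilon>0$ let
$$\Phi=(1+\epsilon)H-\hh+\sum_{j=1}^m\psi_{S_j,D_j}.$$
Let $F$ be a face that satisfies \textup{(1.1.1)}, and let $x$ be a point of its relative interior at which $\Phi$ has a local minimum on $F$. Then $\Phi(x)\ge0$.
\end{claim}

\begin{proof}
Let $I=I(F)$ and let $a_j$ attain the minimum defining $\psi_{S_j,D_j}(x)$. By Lemma 2.3 and (1.1.1),
\begin{equation}
\Omega:=\sum_{j=1}^m\ \sum_{i\in S_j\cap I}\omega_{a_j}(x_i)\ \ge\ \df(F).\tag{2.4.1}
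\end{equation}
Fixing the parameters $a_j$ replaces $\Phi$ by a function that is at least $\Phi$ everywhere and equals $\Phi$ at $x$. So $x$ is a local minimum of that function as well. We apply Lemma 2.1 with
$$g_i=h-\sum_{j:\ i\in S_j}\phi_{a_j},$$
noting that $g_i$ is concave when $m=1$. Together with (2.4.1), it gives
$$(1+\epsilon)\dim F\ \le\ |I|-\Omega\ \le\ |I|-\df(F)=\dim F.$$
Hence $x$ is a vertex of $P$, and $\Omega=|I|$.

If $I=\emptyset$, then $\hh(x)=0$ and $\Phi(x)\ge0$. This covers $0/1$-polytopes. In the remaining case $m=1$ and $I\ne\emptyset$, so $\Omega=|I|$ forces $a_1=0$. Then $\psi_{S_1,D_1}(x)=\hh(x)$, and again $\Phi(x)\ge0$.
\end{proof}

\head{(2.5) Proof of Theorem 1.1}
The function $\Phi$ of Lemma 2.4 is lower semicontinuous, so it attains its minimum on $P$. The minimum point lies in the relative interior of some face. Hence $\Phi\ge0$ on $P$. Letting $\epsilon\to0$, we obtain
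\begin{equation}
H(x)\ \ge\ \hh(x)-\sum_{j=1}^m\psi_{S_j,D_j}(x).\tag{2.5.1}
\end{equation}
The theorem follows by Part (2) of Lemma 2.3. \qed

\head{(2.6) Proof of Corollary 1.2}
In Part (1), the defect of $F$ is at most the number of rows of $A$ whose support meets $I(F)$. So Theorem 1.1 applies with all $D_j=1$.

For Part (2), we use (2.5.1) with the single set $S_1=\{1,\dots,N\}$ and $D_1=(1-\theta)M$. If $\eta\le t\le1-\eta$, then the concavity of $h$ gives $h(a+ut)\le h(t)+a\ln(1/\eta)$. Therefore
$$h(t)-\phi_a(t)\ \ge\ h(a)-a\ln(1/\eta).$$
For all other $t$ we have $h(t)-\phi_a(t)\ge0$. Also, $K(a)\le h(a)/u^2$. Thus for every $0<a<1/2$,
$$H(x)\ \ge\ M\Bigl(h(a)-a\ln\frac1\eta-\frac{(1-\theta)h(a)}{(1-2a)^2}\Bigr),$$
where we may take $M$ to be the exact number of coordinates of $x$ in $[\eta,1-\eta]$. Since $h(a)/a\to\infty$ as $a\to0$, the expression in parentheses is positive for a sufficiently small $a=a(\eta,\theta)$. \qed

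\section{Proofs of Theorem 1.3 and of Corollary 1.4}

\head{(3.1) The polytope}
We write $P=P_f(G)$ and $x(B)=\sum_{e\in B}x_e$. By Corollary 33.2a of \cite{Sc03}, the polytope $P$ consists of the points $x\in[0,1]^E$ that satisfy
\begin{equation}
x(\delta(v))=f(v)\qquad\text{for all }v\in V\tag{3.1.1}
\end{equation}
and
\begin{equation}
\sum_{e\in\delta(U)\setminus B}x_e+\sum_{e\in B}(1-x_e)\ \ge\ 1\tag{3.1.2}
\end{equation}
for all $U\subset V$ and $B\subset\delta(U)$ such that $\sum_{v\in U}f(v)+|B|$ is odd.

We use the classical device that turns (3.1.2) into cut inequalities. Replace each edge $e=vv'$ by a path $v,e_v,e_{v'},v'$, and call the resulting graph $G^*$. Given $x$, let $x^*$ assign the weights $x_e,\ 1-x_e,\ x_e$ to the three edges of this path. Put $b(v)=f(v)$ for $v\in V$, and $b=1$ on the new nodes. A set $X$ of nodes of $G^*$ is \emph{odd} if the sum of $b$ over $X$ is odd. The sum of $b$ over all nodes is even, so the complement of an odd set is odd. For an odd set $X$, let
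$$\ell_X(x)=x^*(\delta(X))-1.$$

If $x$ is the indicator vector of an $f$-factor, then $x^*$ is the indicator vector of a subgraph with degrees $b$, and $\ell_X(x)\ge0$ by parity. Hence $\ell_X\ge0$ on $P$. Every inequality (3.1.2) has the form $\ell_X\ge0$. Indeed, let $X$ consist of $U$, of both new nodes of every edge inside $U$, and of the node $e_v$ for every $e\in B$, where $v$ is the end of $e$ in $U$.

We call $X$ \emph{tight} at $x$ if $\ell_X(x)=0$. Let $U=X\cap V$. The path that replaces $e$ contributes to $x^*(\delta(X))$ one of the amounts
\begin{equation}
x_e,\ \ 1-x_e,\ \ 1+x_e\quad\text{if }e\in\delta(U),\qquad\qquad 0,\ \ 1,\ \ 2x_e\quad\text{if }e\notin\delta(U).\tag{3.1.3}
\end{equation}
In particular,
\begin{equation}
\sigma_{\delta(U)}(x)\le1\qquad\text{if $X$ is tight at $x\in P$.}\tag{3.1.4}
\end{equation}

Two sets \emph{cross} if they and their complements have four non-empty pairwise intersections. A family is \emph{cross-free} if no two of its members cross. For a cross-free family $\LL$ of odd sets, let $\CC(\LL)$ be the set of partitions $\{U,V\setminus U\}$ in which $U=X\cap V$ for some $X\in\LL$ and both parts have at least two elements. These partitions do not cross. They correspond to distinct internal edges of a tree with $n$ leaves and no vertices of degree two, so $|\CC(\LL)|\le n$.

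The first step of the next proof is the uncrossing argument of \cite{ELP82}.

\begin{claim}{(3.2) Lemma}
Let $x$ lie in the relative interior of a face $F$ of $P$, and let $\LL$ be a maximal cross-free family of odd sets tight at $x$. Then $\df(F)$ is at most the number of vertices $v$ for which $\delta(v)$ meets $I(F)$, plus the number of partitions $\{U,V\setminus U\}\in\CC(\LL)$ for which $\delta(U)$ meets $I(F)$. In particular, $\df(F)\le2n$.
\end{claim}

\begin{proof}
Let $I=I(F)$. We regard all functions as functions on the affine space
$$A=\{y\in\R^E:\ y_e=x_e\text{ for all }e\notin I\},$$
which has dimension $|I|$. The affine hull of $F$ is cut out of $A$ by (3.1.1) and by the equations $\ell_X=0$ for the tight sets $X$. An edge of $G^*$ that has weight $0$ at $x$ has weight $0$ throughout $A$.

\emph{Step 1: the functions $\ell_Y$ with $Y\in\LL$ span all $\ell_X$ with $X$ tight.} Let $X$ and $Y$ be tight, with $X\cap Y$ odd. Then $X\cup Y$ is odd too. The difference
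$$\ell_X+\ell_Y-\ell_{X\cap Y}-\ell_{X\cup Y}$$
is twice the weight of the edges between $X\setminus Y$ and $Y\setminus X$. Evaluating at $x$, we see that $X\cap Y$ and $X\cup Y$ are tight and that the difference vanishes on $A$.

Now suppose that $\ell_X$ is not in the span. Among such tight sets choose $X$ to cross as few members of $\LL$ as possible. By maximality, $X$ crosses some $Y\in\LL$. Replacing $Y$ by its complement changes neither $\ell_Y$ nor any crossings, so we may assume that $X\cap Y$ is odd.

Every $M\in\LL$ that crosses $X\cap Y$ also crosses $X$. To see this, replace $M$ by its complement if necessary, so that $M\subset Y$ or $M\cap Y=\emptyset$. In the second case $M$ does not cross $X\cap Y$. In the first case the statement follows because $X\cup Y$ is not the whole set. Taking complements, we get the same statement for $X\cup Y$. Since $Y$ crosses neither $X\cap Y$ nor $X\cup Y$, both sets cross fewer members of $\LL$ than $X$ does. So $\ell_{X\cap Y}$ and $\ell_{X\cup Y}$ lie in the span, and then so does $\ell_X$, a contradiction.

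\emph{Step 2: the form of $\ell_X$.} Let $X$ be tight, let $U=X\cap V$ and let $J=\delta(U)\cap I$. No edge $e\in I$ contributes $1+x_e$ or $2x_e$ in (3.1.3). Otherwise, moving each of its two new nodes to the other side would keep $X$ odd and would lower $\ell_X(x)$ by $2x_e>0$. Hence each edge outside $J$ contributes a non-negative integer that is constant on $A$.

If $J=\emptyset$, then $\ell_X$ vanishes on $A$. If $J\ne\emptyset$, then the edges of $J$ make positive contributions at $x$, so all those integers are $0$. In that case there is $B\subset J$ such that
\begin{equation}
\ell_X(y)=\sum_{e\in J\setminus B}y_e+\sum_{e\in B}(1-y_e)-1\qquad\text{on }A.\tag{3.2.1}
\end{equation}

\emph{Step 3: single vertices give nothing new.} Suppose that $J\ne\emptyset$ and that $U$ or $V\setminus U$ is a single vertex $v$. On $A$, equation (3.1.1) at $v$ reads $y(J)=q$ for an integer $q$. If $B=\emptyset$ or $B=J$, then $\ell_X=0$ is this same equation.

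In any other case, (3.2.1) gives $2y(B)=q+|B|-1$ on $F$. The vertices of $F$ are integer, so $x(B)$ is an integer. It is smaller than both $q$ and $|B|$. Hence $2x(B)\le q+|B|-2$, a contradiction.

\emph{Step 4: each partition gives at most one equation.} Suppose that tight sets $X$ and $X'$ induce the same partition of $V$, and that they have different sets $B$ and $B'$ in (3.2.1). Adding the two equations at $x$, we find that $|B\triangle B'|$ plus a positive term for each edge of $J\setminus(B\triangle B')$ equals $2$.

If $B\triangle B'=\{e\}$, then subtracting the equations gives $y_e=1/2$ on $F$. This is impossible, since $F$ has integer vertices. Therefore $J=B\triangle B'$ has two elements, and $\ell_{X'}=-\ell_X$.

Finally, equation (3.1.1) at $v$ holds identically on $A$ unless $\delta(v)$ meets $I$. The lemma follows.
\end{proof}

\head{(3.3) Proof of the lower bound in Theorem 1.3}
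The cuts in Lemma 3.2 depend on the face, so we cannot apply Theorem 1.1 directly. Instead we pay for each cut when it becomes tight. Write $\psi_S=\psi_{S,1}$ and $c=\frac12\ln27$. By (3.1.4) and Lemma 2.3,
\begin{equation}
\psi_{\delta(U)}(x)\le c\qquad\text{if $U=X\cap V$ for a set $X$ tight at $x$.}\tag{3.3.1}
\end{equation}
Fix $\epsilon>0$. For a cross-free family $\LL$ of odd sets, let $P_\LL$ be the set of points of $P$ at which all members of $\LL$ are tight. It is either empty or a face of $P$. Let
$$\Phi_\LL=(1+\epsilon)H-\hh+\sum_{v\in V}\psi_{\delta(v)}+\sum_{\{U,V\setminus U\}\in\CC(\LL)}\psi_{\delta(U)}+c\bigl(n-|\CC(\LL)|\bigr).$$
We prove by downward induction on $|\LL|$ that $\Phi_\LL\ge0$ on $P_\LL$. Let $x$ be a minimum point of $\Phi_\LL$ on $P_\LL$, and let $F\subset P_\LL$ be the face that contains $x$ in its relative interior.

Suppose first that some odd set $X\notin\LL$ is tight at $x$ and crosses no member of $\LL$. Put $\LL'=\LL\cup\{X\}$, so that $x\in P_{\LL'}$. Either $\CC(\LL')=\CC(\LL)$, or $\CC(\LL')$ contains one more partition, to which (3.3.1) applies. In both cases $\Phi_\LL(x)\ge\Phi_{\LL'}(x)$. The right hand side is non-negative by the induction hypothesis.

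Otherwise $\LL$ is a maximal cross-free family of odd sets tight at $x$. By Lemma 3.2, the face $F$ satisfies (1.1.1) for the sets $\delta(v)$ and $\delta(U)$ that appear in $\Phi_\LL$, with all $D_j=1$. The last term of $\Phi_\LL$ is a non-negative constant. So $\Phi_\LL(x)\ge0$ by Lemma 2.4, and the induction is complete.

We now take $\LL=\emptyset$, let $\epsilon\to0$ and use Lemma 2.3. For every $x\in P$ we obtain
$$H(x)\ \ge\ \hh(x)-\frac12\sum_{v\in V}\ln\bigl(6+21\sigma_{\delta(v)}(x)\bigr)-\frac n2\ln27\ \ge\ \ln Z(x)-\frac n2\ln567.$$
Since $567<24^2$, the lower bound follows. \qed

\head{(3.4) Proof of the upper bound in Theorem 1.3}
Consider the random subgraph that contains each edge $e$ independently with probability $z_e$. Let $y$ be the indicator vector of an $f$-factor. The derivative of $\hh$ at $z$ in the direction $y-z$ is at most $0$. Since $h$ has infinite slope at $0$ and $1$, it follows that $y_e=z_e$ whenever $z_e\in\{0,1\}$. Therefore
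$$-\ln\Pr(y)=\hh(z)+\sum_{e:\ 0<z_e<1}h'(z_e)(y_e-z_e)\ \le\ \hh(z).$$
So the number of $f$-factors is at most $e^{\hh(z)}$ times the probability that the random subgraph is an $f$-factor. It remains to bound that probability.

Let $\xi$ be a sum of independent $0/1$ random variables, and let $s$ be its variance. We have
$$|1-p+pe^{i\tau}|^2\le\exp\{-4p(1-p)\tau^2/\pi^2\}\qquad\text{for }|\tau|\le\pi.$$
Hence Fourier inversion gives, for every integer $j$,
\begin{equation}
\Pr(\xi=j)\ \le\ \min\Bigl\{1,\sqrt{\frac{\pi}{8s}}\Bigr\}\ \le\ \sqrt{\frac{3}{2(1+s)}}.\tag{3.4.1}
\end{equation}
Order the vertices, and let $s_v$ be the sum of $z_e(1-z_e)$ over the edges $e$ that join $v$ to later vertices. We expose these edges one vertex at a time and apply (3.4.1) at each vertex. The probability of obtaining an $f$-factor is then at most
$$(3/2)^{n/2}\prod_{v\in V}(1+s_v)^{-1/2}.$$

To choose the order, give the vertices independent uniform labels in $[0,1]$ and list them by decreasing label. Fix $v$ and write $\sigma=\sigma_{\delta(v)}(z)$. If $v$ has label $t$, then its neighbors come later independently with probability $t$. For $0\le w\le1$ and $0\le s\le1$ we have $w^s\le1-s(1-w)$. Consequently
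$$\mathbf E\Bigl[\frac1{1+s_v}\Bigm|t\Bigr]=\int_0^1\mathbf E\bigl[w^{s_v}\bigm|t\bigr]\,dw\ \le\ \int_0^1e^{-t\sigma(1-w)}\,dw\ \le\ \frac{2}{1+t\sigma}\ \le\ \frac2{t(1+\sigma)}.$$
Applying Jensen's inequality and integrating over $t$, we get
$$\mathbf E\ln(1+s_v)\ge\ln(1+\sigma)-\ln(2e).$$
So for some order we have $\prod_v(1+s_v)\ge(2e)^{-n}\prod_v\bigl(1+\sigma_{\delta(v)}(z)\bigr)$. The number of $f$-factors is therefore at most $(3e)^{n/2}Z(z)\le3^nZ(z)$. \qed

\head{(3.5) Proof of Corollary 1.4}
Let $p=r/k\le1/2$, and let $z$ be the vector with all coordinates equal to $p$. Since $1-p\ge p$, it suffices to check (3.1.2) at $z$ for the smallest sets $B$ of the required parity. If $r|U|$ is odd, then $B=\emptyset$, and the inequality reads $|\delta(U)|\ge k/r$. If $r|U|$ is even, then $|B|=1$, and the inequality says that $|\delta(U)|\ne1$. Thus $z\in P$.

The sum of the coordinates is constant on $P$, so $z$ maximizes $\hh$ by concavity. We have $Z(z)=\Lambda^n$, and the first statement follows from Theorem 1.3.

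For the second statement, put $\beta=e^{kh(p)}$. Then $\beta\ge\binom kr\ge k$. Also $\beta\ge(k/r)^r\ge2^r$, and hence $1+r\le2\sqrt\beta$. It follows that $\Lambda^2\ge\beta/(1+r)\ge\sqrt\beta/2$. For $k\ge k_0=34^8$ this gives
$$\Lambda/24\ \ge\ \beta^{1/4}/34\ \ge\ \beta^{1/8}\ \ge\ \binom kr^{1/8}.$$

Now let $5\le k<k_0$. The point $z$ has $|E|\ge5n/2$ coordinates in $[1/k_0,1-1/k_0]$. By Lemma 3.2, all defects are at most $2n\le\frac45|E|$. Part (2) of Corollary 1.2 then gives at least $e^{\gamma'n}$ distinct $r$-factors, for an absolute constant $\gamma'>0$. Since $\binom kr\le2^{k_0}$, the proof is complete. \qed

\section{Proofs of Theorem 1.5 and of Corollary 1.6}

\head{(4.1) Proof of Theorem 1.5}
For $\epsilon>0$, let
$$g_i(t)=h(t)+c_i(1-t)\ln(1-t)\qquad\text{and}\qquad\Phi(y)=(1+\epsilon)H(y)-\sum_{i=1}^Ng_i(y_i).$$
Then $-g_i''(t)\,t(1-t)=1-c_it$. Let $x$ be a minimum point of $\Phi$ on $P$, lying in the relative interior of a face $F$. By Lemma 2.1 and the hypothesis,
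$$(1+\epsilon)\dim F\ \le\ |I(F)|-\sum_{i\in I(F)}c_ix_i\ \le\ |I(F)|-\df(F)=\dim F.$$
So $x$ is a vertex, and $\Phi(x)=0$. Hence $\Phi\ge0$ on $P$, and we let $\epsilon\to0$. \qed

\head{(4.2) Proof of Corollary 1.6}
By the matroid intersection theorem of Edmonds, the intersection $P$ of the two base polytopes is the convex hull of the common bases; see Chapter 41 of \cite{Sc03}. It is defined by $x\ge0$ and, for each matroid, by the inequalities $x(T)\le\rank T$, with equality for the ground set.

Let $x$ lie in the relative interior of a face $F$ of $P$, and fix one of the two matroids. By submodularity, the sets $T$ with $x(T)=\rank T$ are closed under unions and intersections. Their equations are therefore spanned by those of a maximal chain $\emptyset=T_0\subset T_1\subset\dots\subset T_l$ of such sets.

Equivalently, these equations prescribe an integer value for the sum of the coordinates in each block $T_j\setminus T_{j-1}$. A block contributes to the defect only if it meets $I(F)$. In that case its free coordinates have a positive integer sum. So each matroid contributes at most $\sum_{i\in I(F)}x_i$ equations, and Theorem 1.5 applies with all $c_i=2$. This proves the first statement of Part (1). For the second, we take $x_i=1/k$ for all $i$, noting that $N=kr$.

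In Part (2), the polytope is defined by $x\ge0$ and one equation for each vertex of the hypergraph. If a vertex lies in an edge that is free on $F$, then the free coordinates at that vertex add up to $1$. Hence $\df(F)\le s\sum_{e\in I(F)}x_e$. We apply Theorem 1.5 with all $c_e=s$, at the point whose $kn/s$ coordinates all equal $1/k$. \qed

\begin{thebibliography}{AOV21}

\bibitem[AO17]{AO17} N. Anari and S. Oveis Gharan, \emph{A generalization of permanent inequalities and applications in counting and optimization}, Proc. 49th ACM Symposium on Theory of Computing, 2017.

\bibitem[AOV21]{AOV21} N. Anari, S. Oveis Gharan and C. Vinzant, \emph{Log-concave polynomials, I: entropy and a deterministic approximation algorithm for counting bases of matroids}, Duke Math. J. \textbf{170} (2021).

\bibitem[Ban19]{Ban19} N. Bansal, \emph{On a generalization of iterated and randomized rounding}, Proc. 51st ACM Symposium on Theory of Computing, 2019.

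\bibitem[Ba10]{Ba10} A. Barvinok, \emph{On the number of matrices and a random matrix with prescribed row and column sums and 0-1 entries}, Adv. Math. \textbf{224} (2010).

\bibitem[Ba13]{Ba13} A. Barvinok, \emph{A bound for the number of vertices of a polytope with applications}, Combinatorica \textbf{33} (2013); arXiv:1108.2871.

\bibitem[BH13]{BH13} A. Barvinok and J. A. Hartigan, \emph{The number of graphs and a random graph with a given degree sequence}, Random Structures Algorithms \textbf{42} (2013).

\bibitem[BLP23]{BLP23} P. Br\"and\'en, J. Leake and I. Pak, \emph{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. \textbf{253} (2023).

\bibitem[ELP82]{ELP82} J. Edmonds, L. Lov\'asz and W. R. Pulleyblank, \emph{Brick decompositions and the matching rank of graphs}, Combinatorica \textbf{2} (1982).

\bibitem[E+11]{E+11} L. Esperet, F. Kardo\v s, A. D. King, D. Kr\'al' and S. Norine, \emph{Exponentially many perfect matchings in cubic graphs}, Adv. Math. \textbf{227} (2011).

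\bibitem[Gu11]{Gu11} L. Gurvits, \emph{Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation}, arXiv:1106.2844.

\bibitem[Gu15]{Gu15} L. Gurvits, \emph{Boolean matrices with prescribed row/column sums and stable homogeneous polynomials: combinatorial and algorithmic applications}, Inform. and Comput. \textbf{240} (2015).

\bibitem[Le26]{Le26} H. Lee, \emph{A counting version of Petersen's $2$-factor theorem}, arXiv:2610.10424.

\bibitem[Op26a]{Op26a} OpenAI, \emph{Entropy and face dimension of the perfect-matching polytope}, preprint, September 2026, github.com/openai/math.

\bibitem[Op26b]{Op26b} OpenAI, \emph{A fully polynomial randomized approximation scheme for perfect matchings in general graphs}, preprint, September 2026, github.com/openai/math.

\bibitem[Sc98]{Sc98} A. Schrijver, \emph{Counting 1-factors in regular bipartite graphs}, J. Combin. Theory Ser. B \textbf{72} (1998).

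\bibitem[Sc03]{Sc03} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem[WJ08]{WJ08} M. J. Wainwright and M. I. Jordan, \emph{Graphical models, exponential families, and variational inference}, Found. Trends Mach. Learn. \textbf{1} (2008).

\end{thebibliography}

\end{document}
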